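# Purity and decomposition of the logarithmic complex with degenerating coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Zein attached to a unipotent polarised variation of Hodge structure, on the complement of a normal crossing divisor, a combinatorial logarithmic complex with an explicit weight filtration. We give a short proof that the graded pieces, with their Hodge filtrations, are direct sums of intersection complexes of polarised variations on the strata. The only Hodge-theoretic inputs are the theorems of Schmid and Cattani–Kaplan on nilpotent orbits. The comparison with the monodromy filtration on nearby cycles follows by tensoring with a Jordan block.

## 1. Introduction

Let $Y=\bigcup_{i\in I}Y_i$ be a normal crossing divisor with finitely many smooth components in a complex manifold $X$, and let $j:X-Y\to X$ be the inclusion. For $K\subset I$ put $Y_K=\bigcap_{i\in K}Y_i$ and $Y_K^*=Y_K-\bigcup_{i\notin K}Y_i$.

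*Hypothesis.* $\mathcal L$ is a rational local system on $X-Y$, unipotent along $Y$, which underlies a polarised variation of Hodge structure (VHS) of weight $m$.

In [E1], El Zein defines a complex $\Omega^*\mathcal L$ representing $Rj_*\mathcal L$, with filtrations $\mathcal W$ and $F$. His main theorem says that $(\mathrm{Gr}^{\mathcal W}_r\Omega^*\mathcal L,F)$ is a direct sum of shifted intersection complexes of polarised VHS $\mathcal L^K_r$ on the strata $Y_K^*$. It extends Deligne's result for constant coefficients [D1], and it contains the formula $\mathcal W_0\simeq j_{!*}\mathcal L$ announced by Kashiwara and Kawai [KK1]. We prove it in full as Theorem 3.

The proof in [E1], repeated in [E2], starts from a simultaneous decomposition of the filtrations $W(N_i)$. That decomposition fails when $N_1=N_2\ne0$, and so does the closed formula for $\mathcal L^K_r$ drawn from it (see the Remark in §2.2). The main theorem defines $\mathcal L^K_r$ as the cohomology of a complex $C^K_r$, and it remains true.

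The other known approach to weights on $Rj_*\mathcal L$ goes through Kashiwara's infinitesimal mixed Hodge modules [K]. It uses existence theorems for relative monodromy filtrations, the iterated filtrations $N*W$, and distinguished pairs. See [Sa, §3] for Hodge modules and [BE], [ELY] for logarithmic complexes. We use none of this theory. Positivity enters through two lemmas of linear algebra, both proved below. The rest of the local argument repeats one operation: give each stratum its own weight index, and raise these indices one at a time.

Several ideas are borrowed. Lemmas 2 and 3 are the descent lemma and the purity theorem of [CKS2] and [KK2]. We prove them so that the argument is complete, and claim no priority for the proofs; the second imitates the Akizuki–Nakano identity. Truncating by weights stratum by stratum is Morel's idea [M]. The complexes $C^K_r$ and $C^{KM}_r$, and their treatment in order of $|K|$, come from [E1]. The use of a tensor product in §3 is modelled on [D3, 1.8.4].

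The formula of Kashiwara and Kawai is proved in §2.1, local decomposition and purity in §2.2, and the main theorem in §2.3. Section 3 treats unipotent nearby cycles. We do not discuss the extensions to other eigenvalues and to mixed coefficients sketched in [E1]. The reader may keep in mind the case of a disc, where the stalk of $\mathcal W_r$ at the origin is $N:W_{r+1}L\to W_{r-1}L$.

### 1.1 Preliminaries on nilpotent orbits

**Limit mixed Hodge structures.** An *orbit on $M$* will mean a polarisable nilpotent orbit $(L,F,(N_i)_{i\in M})$, of some weight $m$. After translating $F$, we assume that $F_z=\exp(\sum z_iN_i)F$ is a polarised Hodge structure whenever all $\mathrm{Im}\,z_i\ge0$. Then $L$ is also an orbit on each subset of $M$. Sub-orbits have orthogonal complements. So a bounded complex of orbits of one weight is the sum of its cohomology and a contractible complex, and the same holds for polarisable VHS.

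We quote the following from [Sc], [CK1]; see also [CKS1, §§3–4].

**(H1)** For $S\subset M$, all $N=\sum_{i\in S}\lambda_iN_i$ with $\lambda_i>0$ have the same monodromy filtration $W^S$, centred at $0$. The pair $(W^S[m],F_z)$ is a mixed Hodge structure (MHS) polarised by each such $N$. Conversely, a split MHS polarised by every $N$ in such a cone defines a nilpotent orbit.

**(H2)** $\mathrm{Gr}^{W^K}_kL$ is an orbit on $M-K$ of weight $m+k$. For $S\subset M-K$, its filtration $W^S_a$ is induced by $W^{K\cup S}_{k+a}$.

An *$S$-subspace* of $L$ is a subspace which is stable under all $N_i$ and is a sub-MHS of $(W^{S'}[m],F_z)$ for all $S'\supset S$ and all $z$. These subspaces are closed under sums, intersections, and images by $N_i$ for $i\in S$. Put $N_J=\prod_{i\in J}N_i$. For $J\subset S$, both $N_JL$ and $W^J_aL$ are $S$-subspaces, since they are built from kernels and images of morphisms of MHS.

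**The Koszul complex.** Let $n=|M|$ and $\Omega L=\bigoplus_{J\subset M}L\,e_J$, with differential $\sum N_i\,e_i\wedge$. For $S\subset M$ it has the subcomplexes

$$W^S_r=\bigoplus_J W^S_{r+|S|-2|S\cap J|}L\;e_J,\qquad B^S=\bigoplus_J N_{J\cap S}L\;e_J .$$

The *intersection complex* is $IC\,L=B^M$. We give the term $Le_J$ the Tate twist $(-|J|)$. All these are then complexes of MHS, and $\mathrm{Gr}^{W^M}_r$ has weight $m+n+r$. We call $r$ the *level*. By strictness, $W^M_r$ and $\mathrm{Gr}^{W^M}_r$ are exact on such complexes.

### 1.2 The weight filtration on the combinatorial complex

**Chains of subsets.** Let $S(I)$ be the set of chains $s=(I=s_1\supsetneq\dots\supsetneq s_p\neq\emptyset)$, and put $|s|=p$. For a family $G=(G_S)_{\emptyset\ne S\subset I}$ of subcomplexes of a complex $\Omega$, set

$$T_I(G)=\bigoplus_{s\in S(I)}\Big(\bigcap_{S\in s}G_S\Big)[\,|s|-|I|\,].$$

The differential combines that of $\Omega$ with the alternating sum of the inclusions obtained by deleting a member other than $I$. Let $\Lambda_I(G)$ be the same complex with $G_I$ replaced by $\Omega$. Geometrically, $T$ computes a stalk and $\Lambda$ the cohomology of its link. We put $T_\emptyset(G)=G_\emptyset=\Omega$.

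The chains are the simplices, including the empty one, of the barycentric subdivision of the boundary of the simplex on $I$. Hence $T_I(\Omega)\simeq\Omega$ for the constant family. A chain containing $K\neq I$ is the same as a pair in $S(K)\times S(I-K)$.

**Lemma 1.**

*i) If $G_S$ decreases as $S$ grows, then $\Lambda_I(G)/T_I(G)$ is quasi-isomorphic to the total complex of the cube $(G_A)_{A\subset I}$, with $G_A$ placed in degree $|I|-1-|A|$.*

*ii) Let $G'\subset G$. If $T_K(G')\to T_K(G)$ is a quasi-isomorphism for all $K\subsetneq I$, so is $\Lambda_I(G')\to\Lambda_I(G)$.*

*iii) If $G_S=\Omega$ for all $S\not\subset A$, then $T_I(G)\simeq T_A(G)$, naturally in $(\Omega,G)$.*

*Proof.* i) The term of $s$ in $\Lambda_I(G)$ is $G_{s_2}$, where $s_2=\emptyset$ if $|s|=1$. Barycentric subdivision maps the simplicial chain complex $\bigoplus_{A\subsetneq I}G_A$ to $\Lambda_I(G)$. Filtering by $|A|$ and $|s_2|$ shows that this is a quasi-isomorphism. Also $T_I(G)\simeq G_I$, through the fundamental cycle.

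ii) Replace the $G_K$, $K\subsetneq I$, by $\Omega$ one at a time, in order of decreasing size. This filters $T_I(\Omega)/\Lambda_I(G)$ with quotients $(\Lambda_K(G)/T_K(G))\otimes T_{I-K}(\mathbb Q)$. Do the same for $G'$ and use induction on $|I|$.

iii) We may assume $\emptyset\ne A\ne I$. The chains containing $A$ give the quotient complex $T_A(G)\otimes T_{I-A}(\mathbb Q)$. Filter the remaining subcomplex by the number of members contained in $A$. Fix these members, and let $K\subsetneq A$ be the largest, or $\emptyset$ if there is none. What remains is the augmented chain complex, with constant coefficients, of the poset $\{S:K\subset S\subsetneq I,\ S\not\subset A\}$. The relations $S\supset K\cup(S-A)\subset K\cup(I-A)$ contract this poset. ∎

**Local definition of the weight.** For an orbit $L$ on $M$ and a function $\rho$ from the nonempty subsets of $M$ to $\mathbb Z\cup\{\infty\}$, put

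$$W_\rho=(W^S_{\rho(S)})_S,\qquad \mathcal W_\rho L=T_M(W_\rho),\qquad \Lambda_\rho L=\Lambda_M(W_\rho).$$

The constant functions $\rho=r$ give the filtration $\mathcal W_r$ of [E1] on $\Omega^*L=T_M(\Omega L)$.

**The complexes $C^{KM}_r$ and $C^K_r$.** For $K\neq\emptyset$, let $\rho_K$ equal $r$ at $K$ and $r-1$ elsewhere. Put

$$C^{KM}_rL=\mathcal W_{\rho_K}L/\mathcal W_{r-1}L\ \subset\ \mathrm{Gr}^{\mathcal W}_r\Omega^*L .$$

Regarding $L$ as an orbit on $K$, put $C^K_rL=C^{KK}_rL=\mathrm{Gr}^{W^K}_r\Lambda_{r-1}L$. Its term with indices $s\in S(K)$ and $J\subset K$ is a sub-orbit of $\mathrm{Gr}^{W^K}_{r+|K|-2|J|}L(-|J|)$. So $C^K_rL$ is a complex of orbits on $M-K$, all of weight $m+r+|K|$.

## 2. Main theorems on the weight filtration

### 2.1 The weights of the intersection complex

Assume $n\ge1$ and let $V=\bigoplus V_k=\mathrm{Gr}^{W^M}L$. Put $h(x,y)=P(Cx,\bar y)$, where $P$ is the polarisation and $C$ the Weil operator. The form $h$ pairs $V_k$ with $V_{-k}$ and is $(-1)^k$-hermitian there. The $N_i$ are skew for $h$. By (H1), every $N$ in the open cone of the $N_i$ *polarises* $V$: for $k\geq0$, the map $N^k:V_k\to V_{-k}$ is bijective and $h(x,N^kx)$ is positive definite on $V_k\cap\ker N^{k+1}$. This is an open condition on $(h,N)$.

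**Lemma 2 (descent).** *Grade $V'=N_1V$ by $V'_k=N_1V_{k+1}$, and put $h'(N_1x,v)=h(x,v)$. Then every $N$ in the open cone polarises $V'$.*

*Proof.* We first treat $N+tN_1$ for $t\gg0$. Apply (H1) and (H2) to the orbit $(V;N_1,N)$. They show that $\bar V=\mathrm{Gr}^{W(N_1)}V$ is an orthogonal sum of tensor products of a polarised Jordan block for $N_1$ with one for the induced map $\bar N$. Passing to $N_1\bar V$ shortens each first block by one. So $\bar N+N_1$ polarises $N_1\bar V$.

Split $W(N_1)$ by a homogeneous Jordan basis of $N_1$, and rescale the part of weight $a$ by $t^{a/2}$. The transform of $(h,tN_1,N)$ tends to $(\bar h,N_1,\bar N)$ as $t\to\infty$. By openness, $N+tN_1$ polarises $V'$ for large $t$.

Now let $t$ decrease to $0$. By openness it suffices to prove the following: if $N$ is in the cone and $N_\varepsilon=N+\varepsilon N_1$ polarises $V'$ for all $\varepsilon>0$, then so does $N$. Positivity passes to the limit once all the maps $N^k:V'_k\to V'_{-k}$ are bijective.

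Suppose they are not, and take the largest $k\ge1$ for which some $u=N_1x\ne0$ in $V'_k$ has $N^ku=0$. As an element of $V_{k-1}$, the vector $u$ is primitive. Thus $c=h(u,N^{k-1}u)>0$, and

$$h'(u,N_\varepsilon^ku)=k\varepsilon\,h(x,N_1N^{k-1}u)+O(\varepsilon^2)=-kc\,\varepsilon+O(\varepsilon^2).$$

Write $u=u_\varepsilon+N_\varepsilon v_\varepsilon$ in $V'$, with $u_\varepsilon$ primitive for $N_\varepsilon$. Then $N_\varepsilon^{k+2}v_\varepsilon=N_\varepsilon^{k+1}u=O(\varepsilon)$, so $v_\varepsilon=O(\varepsilon)$ by the maximality of $k$. The Lefschetz decomposition is orthogonal, hence $h'(u_\varepsilon,N_\varepsilon^ku_\varepsilon)=-kc\,\varepsilon+O(\varepsilon^2)$. This is negative for small $\varepsilon$, a contradiction. ∎

For a family $E=(E_J)$ with commuting maps $E_J\to E_{J-i}$, let $\delta_A(E)$ be the complex of the cube on the subsets of $A$:

$$E_A\to\bigoplus_{i\in A}E_{A-i}\to\dots\to E_\emptyset .$$

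**Lemma 3 (key lemma).** *At the terms with $|J|=p$, the cohomology of $IC\,L$ has weights $\le-p$ and that of $\delta_M(N_JL)$ has weights $\ge-p$, for the filtration induced by $W^ML$. Both vanish for $p=n$.*

*Proof.* The last assertion is clear. By strictness we may replace $L$ by $V$. Iterating Lemma 2, we see that $N=\sum N_i$ polarises $\mathbf V=\bigoplus_JN_JV\,e_J$. Here $N_JV\cap V_{k-|J|}$ has degree $k$, and the form on $N_JV$ is $(N_Jx,v)\mapsto h(x,v)$. Call the total form $h$ again. The differentials $d$ and $\delta$ of our two complexes both act on $\mathbf V$ with degree $-1$, and

$$d\delta+\delta d=N,\qquad h(du,v)=h(u,\delta v),\qquad h(\delta u,v)=-h(u,dv).$$

Let $H$ be the degree operator and complete it to an $\mathfrak{sl}_2$-triple with $[N^+,N]=H$. The element $w=e^{-N^+}e^Ne^{-N^+}$ sends $N^ax/a!$ to $(-1)^aN^{k-a}x/(k-a)!$ for $x$ primitive of degree $k$. So $h(u,wv)$ is a positive definite hermitian product.

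Since $d$ and $\delta$ have degree $-1$ and commute with $N$, they are lowest weight vectors of weight $-1$ for the adjoint action. Their adjoints are therefore

$$d^*=w^{-1}\delta w=[N^+,\delta],\qquad \delta^*=-w^{-1}dw=-[N^+,d].$$

Applying $[N^+,\cdot\,]$ to $d\delta+\delta d=N$ gives

$$(dd^*+d^*d)-(\delta\delta^*+\delta^*\delta)=H.$$

Hence $d$-harmonic vectors have degree $\le0$, and $\delta$-harmonic vectors have degree $\ge0$. ∎

In particular, the cohomology of $IC\,L$ lies in degrees $<n$ and levels $<0$, and $W^M_{-n}\delta_M(N_JL)$ is acyclic. We extend the second fact to more general families. Call $(E_J)_{J\subset M}$ a *system* in $L$ if $E_\emptyset=L$, each $E_J$ is a $J$-subspace, and $N_iE_J\subset E_{J\cup i}\subset E_J$ for $i\notin J$.

**Lemma 4.** *For every system $E$, the complex $W^M_{-n}\delta_M(E)$ is acyclic.*

*Proof.* The smallest system is $(N_JL)$ and the largest is the constant one. Join them by a maximal chain of systems through $E$, and let $E''\subset E'$ be consecutive. Choose $K$ minimal with $E'_K\ne E''_K$, and then $k$ minimal with $U=E'_K\cap W^K_k\not\subset E''_K$.

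Adding $N_{J-K}U$ to $E''_J$ for all $J\supset K$ gives a system, which must be $E'$. The system $(E'_J\cap E''_{J\cap K})$ must be $E''$. It follows that $\bar L=E'_K/E''_K$ is a subquotient orbit of $\mathrm{Gr}^{W^K}_kL$, and that $E'_J/E''_J$ is $N_{J-K}\bar L$ for $J\supset K$ and zero otherwise.

We show by induction on $|A|\geq1$ that $W^A_{-|A|}\delta_A(E'/E'')$ is acyclic for every such quotient. For $K=A$ this means $k>-|K|$. There are three cases.

- If $K\not\subset A$, the complex is zero.
- If $K\subsetneq A$, it is $W^{A-K}_{-|A|-k}\delta_{A-K}(N_J\bar L)$. We know $k>-|K|$ by induction, so it is acyclic by Lemma 3.
- If $K=A$, it has a single term, in the same degree for all these quotients.

Now $W^A_{-|A|}\delta_A$ is acyclic on the constant system, and on $(N_JL)$ by Lemma 3. Comparing Euler characteristics, the terms of the third kind vanish. The case $A=M$ proves the lemma. ∎

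Attach to a system $E$ the family of subcomplexes $\bigoplus_JE_{J\cap S}\,e_J$, also denoted by $E$. In the cube of Lemma 1(i), the coefficient of $e_J$ is constant in each direction $i\notin J$. Only $J=M$ contributes, so

$$\Lambda_M(E)/T_M(E)\simeq\delta_M(E)\,e_M\quad\text{has cohomology only in degrees}\ge n\text{ and levels}>0. \tag{1}$$

**Proposition (formula of Kashiwara and Kawai).** *Let $\rho$ take values in $\{r-1,r\}$, and let $B=(B^S)_S$. In the diagram*

$$T_M(W_\rho)\longleftarrow T_M(B\cap W_\rho)\longrightarrow T_M(B)\simeq IC\,L,$$

*the left inclusion is a quasi-isomorphism if $r\le0$, and the right one if $r\ge0$. The same holds for the inclusions of the complexes $\Lambda_M$.*

*Proof.* We use induction on $n$. For $K\subsetneq M$, each complex $T_K$ is the Koszul complex of the $N_i$, $i\notin K$, acting on the corresponding complex for the orbit on $K$. So Lemma 1(ii) and induction give the assertion for $\Lambda_M$.

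Write $W$ for the functor $W^M_{\rho(M)}$. We claim that

$$W\Lambda_M(B\cap W_\rho)\big/T_M(B\cap W_\rho)\longrightarrow W\Lambda_M(B)\big/WT_M(B) \tag{2}$$

is a quasi-isomorphism. To pass from left to right, raise each $\rho(K)$, $K\ne M$, in unit steps until it imposes no condition, taking the sets $K$ in order of decreasing size.

A step from $\rho(K)=q-1$ to $q\ge r$ affects only the chains containing $K$. Filter the resulting quotients so as to fix the part $s\in S(K)$ of the chain and the set $J_1=J\cap K$. The conditions imposed by $W_\rho$ at the members of $s$ other than $K$ define a $K$-subspace $U$. The spaces

$$\bar E_{J_2}=\mathrm{Gr}^{W^K}_{q+|K|-2|J_1|}\big(U\cap N_{J_1\cup J_2}L\big),\qquad J_2\subset M-K,$$

form a system in the orbit $\bar E_\emptyset$. The weight conditions strictly between $K$ and $M$ have already been removed. So, by (H2) and strictness, the step adds the graded piece $W^{M-K}_{\rho(M)-q}\Lambda_{M-K}(\bar E)$ to the numerator, and $W^{M-K}_{\rho(M)-q}T_{M-K}(\bar E)$ to the denominator. Since $\rho(M)-q\le0$, the inclusion between these is a quasi-isomorphism by (1). This proves the claim.

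If $r\le0$, the target of (2) is acyclic by (1). Hence

$$T_M(B\cap W_\rho)\simeq W\Lambda_M(B\cap W_\rho)\simeq W\Lambda_M(W_\rho)=T_M(W_\rho).$$

If $r\ge0$, the map of numerators in (2) is a quasi-isomorphism, so the map of denominators is one too. Finally $WT_M(B)\simeq T_M(B)$ by Lemma 3, because $\rho(M)\ge-1$. ∎

Taking $r=0$, we find that $\mathcal W_{-1}L\simeq\mathcal W_0L\simeq IC\,L$ and $\Lambda_{-1}L\simeq\Lambda_0L\simeq\Lambda_M(B)$. With Lemma 3 and (1), this gives:

$$H^k(\Lambda_{-1}L)=H^k(\Lambda_0L)\ \text{ has levels}<0\text{ for }k<n,\ \text{ and levels}>0\text{ for }k\ge n. \tag{3}$$

### 2.2 Local decomposition and purity

**Theorem 1 (decomposition).** *We have $C^{KM}_rL=\mathcal W_{-1}(C^K_rL)$, formed on $M-K$. The inclusions give a quasi-isomorphism*

$$\bigoplus_{\emptyset\ne K\subset M}C^{KM}_rL\longrightarrow\mathrm{Gr}^{\mathcal W}_r\Omega^*L .$$

*Likewise $\Lambda_rL/\Lambda_{r-1}L\simeq\bigoplus_{\emptyset\ne K\subsetneq M}\Lambda_{-1}(C^K_rL)$, where level $a$ on the right corresponds to level $a+r$ on the left.*

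*Proof.* Suppose $\rho(K)=r$ and $\rho(S)=r-1$ for $S\subsetneq K$. Let $\rho'$ be obtained by lowering $\rho(K)$ by one. Then

$$\mathcal W_\rho L/\mathcal W_{\rho'}L=\mathcal W_\sigma(C^K_rL),\qquad \sigma(S)=\rho(K\cup S)-r\quad(S\subset M-K). \tag{4}$$

Indeed, only chains containing $K$ contribute. The members below $K$ define a $K$-subspace $U$. The map $U\cap W^K_a\to\mathrm{Gr}^{W^K}_aU$ stays surjective when we impose the conditions at the members $K\cup S$ in increasing order, because at each stage it is a morphism of MHS for the next filtration. By (H2), these conditions become $W^S_{\sigma(S)}$ on the target. For $\rho=\rho_K$, formula (4) is the first assertion.

Now pass from the constant function $r-1$ to the constant function $r$ by raising one value at a time, in order of decreasing $|K|$. By (4), this filters $\mathrm{Gr}^{\mathcal W}_r\Omega^*L$ with quotients $\mathcal W_0(C^K_rL)$. The summand $C^{KM}_rL$ maps into the step indexed by $K$. Its map to the quotient is the inclusion $\mathcal W_{-1}(C^K_rL)\subset\mathcal W_0(C^K_rL)$, which is a quasi-isomorphism by the Proposition. For $\Lambda$, keep $\rho(M)=\infty$ throughout. ∎

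**Theorem 2 (purity).** *The complex $C^K_0L$ is acyclic. The cohomology of $C^K_rL$ lies in degree $|K|$ if $r>0$, and in degree $|K|-1$ if $r<0$. It is a polarisable Hodge structure of weight $m+r+|K|$.*

*Proof.* The last assertion holds for every term of the complex. For the others, take $K=M$ and use induction on $n$. Fix $r$, and put $\Lambda'_q=\mathrm{Gr}^{W^M}_r\Lambda_qL$, so that $C^M_rL=\Lambda'_{r-1}$. The case $r=0$ is contained in (3).

Let $e(q)=n$ for $q>0$ and $e(q)=n-1$ for $q<0$. Apply Theorem 1, the induction hypothesis, and (3) on each $M-K$. For $q\neq0$ we find that the cohomology of $\Lambda'_q/\Lambda'_{q-1}$ lies

$$\text{in degrees}\ge e(q)\ \text{ if }q<r,\qquad\text{in degrees}<e(q)\ \text{ if }q\ge r. \tag{5}$$

We also know that $\Lambda_qL\simeq\Omega L$ for $q\gg0$, and $\Lambda_qL=\Omega L[1-n]$ for $q\ll0$.

Let $r>0$. By (3), $\Lambda'_0$ has cohomology in degrees $\ge n$, and by (5) this persists as $q$ increases to $r-1$. For $q\gg0$, the cohomology of $\Lambda'_q$ lies in degrees $\le n$, and by (5) this persists as $q$ decreases to $r-1$.

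Let $r<0$. In the same way, ascending from $q\ll0$ gives degrees $\ge n-1$. Descending from $q=-1$, where (3) applies, gives degrees $\le n-1$. ∎

**Remark.** The same exact sequences give a surjection and an injection

$$H^n(C^M_rL)\twoheadrightarrow\mathrm{Gr}^{W^M}_{r-n}\Big(L\big/\sum N_iL\Big)\ \ (r>0),\qquad \mathrm{Gr}^{W^M}_{r+n}\Big(\bigcap\ker N_i\Big)\hookrightarrow H^{n-1}(C^M_rL)\ \ (r<0).$$

In [E1] and [E2] the two sides are asserted to be isomorphic. This fails for the Tate curve pulled back by $z_1z_2$, where $L$ has rank two and $N_1=N_2=N\ne0$. The terms of $C^M_1L$ in degrees $1,2,3$ have dimensions $2,4,1$, and the others vanish. So $H^2$ has dimension one, whereas $\mathrm{Gr}_{-1}(L/NL)=0$. In the same example $\mathrm{Gr}^{W^2}_1\mathrm{Gr}^{W^1}_1L\ne0$ while $\mathrm{Gr}^{W^M}_2L=0$, which contradicts the key lemma of those papers.

### 2.3 The global weight filtration

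Let $\mathcal L_X$ be Deligne's canonical extension. By [Sc], $F$ extends to it by subbundles. Near $y\in Y^*_M$, choose coordinates with $Y_i=\{z_i=0\}$, and put $\ell_i=-\log z_i/2\pi\sqrt{-1}$ and $e_i=d\ell_i$. Then $\mathcal L_X=\mathcal O\otimes L$ for an orbit $L$ on $M$, and $\nabla=d+\sum N_ie_i$. Write a section of $\Omega=\Omega^\bullet_X(\log Y)\otimes\mathcal L_X$ as $\sum f_{J,J'}\,e_J\wedge dz_{J'}$, with $J\subset M$ and $J'\cap M=\emptyset$.

**Definition.** The subcomplex $W^S_r\subset\Omega$ consists of the sections for which every $f_{J,J'}|_{Y_S}$ takes values in $W^S_{r+|S|-2|S\cap J|}$. The subcomplex $IC(X,\mathcal L)$ consists of those for which $f_{J,J'}|_{Y_S}$ takes values in $N_{J\cap S}L$ for all $S$. We put

$$\Omega^*\mathcal L=T_I(\Omega),\qquad \mathcal W_\rho\mathcal L=T_I(W_\rho),\qquad IC^*=T_I(IC(X,\mathcal L)).$$

The Hodge filtration is induced by $F^p\Omega^k=\Omega^k_X(\log Y)\otimes F^{p-k}\mathcal L_X$.

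These are the complexes of [E1]. They do not depend on the coordinates, since a change of coordinates alters $e_i$ by a holomorphic form. It is a standard topological fact that $IC(X,\mathcal L)$ represents $j_{!*}\mathcal L$, placed in degrees $\geq 0$ [KK2, §3].

**Lemma 5.** *Consider the complexes obtained from the $\mathcal W_\rho\mathcal L$ and $IC^*\cap\mathcal W_\rho\mathcal L$ by taking quotients and finite sums.*

*i) The stalk of such a complex at $y$ is naturally quasi-isomorphic to the corresponding complex of the orbit $L$.*

*ii) Any quasi-isomorphism between them induced by inclusions is a filtered quasi-isomorphism for $F$.*

*Proof.* Expand sections in the monomials $\mu=z^a\,dz_{J'}$, and give $\mu$ the order $|a|+|J'|$. The conditions on the coefficient of $\mu$ are those with $S\subset A$, where $A=\{i\in M:a_i=0\}$. They define a complex $R(A)$ of MHS for $(W^M,F)$. By Lemma 1(iii), $R(A)$ is quasi-isomorphic to the Koszul complex of the $N_i$, $i\in M-A$, acting on the local complex of the orbit on $A$.

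i) Contraction $\iota$ with the Euler field preserves all the conditions. The operator $\nabla\iota+\iota\nabla$ is the order plus a constant nilpotent operator, so it is invertible on sections of positive order. Only $R(M)$ remains.

ii) We first make $F$ constant, as in [CK2, §2]. Split $F(y)$ by Deligne's grading, for which the $N_i$ have degree $-1$. Write $F(z)=e^{\Gamma(z)}F(y)$, with $\Gamma$ holomorphic and of negative degrees. In the frame $e^\Gamma$, the residue along $Y_i$ is $e^{-\Gamma}N_ie^\Gamma$, which is $N_i$ plus terms of degree $\le-2$. These terms vanish by Griffiths transversality. So in this frame $F$ is constant, the description by monomials is unchanged, and $\nabla=d+\sum N_ie_i+{}$a holomorphic form.

Now $\mathrm{Gr}_F$ of the cone of the given map is a complex of coherent sheaves with $\mathcal O$-linear differential. Filter its stalk by order. The graded pieces are sums of shifts of $\mathrm{Gr}_F$ of the cones on the $R(A)$. These cones are acyclic by (i) at nearby points of $Y^*_A$, and so are their $\mathrm{Gr}_F$, by strictness. Thus the completed stalk is acyclic. By faithful flatness, so is the stalk. ∎

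The bundle $\mathrm{Gr}^{W^K}_k(\mathcal L_X|_{Y_K})$ inherits a logarithmic connection, since the $N_i$ with $i\in K$ act trivially on it. By (H1), it is the canonical extension of a unipotent polarisable VHS on $Y_K^*$. The frame above shows that $F$ induces a filtration by subbundles on it. The complexes $C^K_rL$ are therefore the fibres of a complex $C^K_r\mathcal L$ of such VHS. Put

$$\mathcal L^K_r=H^{|K|}(C^K_r\mathcal L)(|K|)\quad(r>0),\qquad \mathcal L^K_r=H^{|K|-1}(C^K_r\mathcal L)\quad(r<0).$$

**Theorem 3 (main theorem).** *The local system $\mathcal L^K_r$ underlies a polarisable VHS, of weight $m+r-|K|$ for $r>0$ and $m+r+|K|$ for $r<0$. Moreover:*

*i) $(\mathcal W_{-1}\mathcal L,F)\simeq(\mathcal W_0\mathcal L,F)\simeq(IC(X,\mathcal L),F)$, and $(\mathrm{Gr}^{\mathcal W}_0\Omega^*\mathcal L,F)\simeq0$.*

*ii) There are filtered quasi-isomorphisms, compatible with the local decomposition,*

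$$(\mathrm{Gr}^{\mathcal W}_r\Omega^*\mathcal L,F)\simeq\bigoplus_{K\ne\emptyset}\big(IC(Y_K,\mathcal L^K_r)[-|K|],\ F[-|K|]\big)\qquad(r>0),$$

$$(\mathrm{Gr}^{\mathcal W}_r\Omega^*\mathcal L,F)\simeq\bigoplus_{K\ne\emptyset}\big(IC(Y_K,\mathcal L^K_r)[1-|K|],\ F\big)\qquad(r<0).$$

*iii) For $r>0$, the projection $\Omega^*\mathcal L\to\Omega^*\mathcal L/IC^*$ induces a filtered quasi-isomorphism on $(\mathrm{Gr}^{\mathcal W}_r,F)$.*

*Proof.* The weights are those of Theorem 2, with the indicated twist. Assertion (i) follows from the Proposition and Lemma 5. So does (iii), since the kernel $\mathrm{Gr}^{\mathcal W}_rIC^*$ is acyclic for $r\ge0$ by the Proposition.

By Theorem 1 and Lemma 5, the map

$$\bigoplus_K\mathcal W_{\rho_K}\mathcal L/\mathcal W_{r-1}\mathcal L\longrightarrow\mathrm{Gr}^{\mathcal W}_r\Omega^*\mathcal L \tag{6}$$

is a filtered quasi-isomorphism. The Poincaré residue identifies $W^K_r/W^K_{r-1}$ with the logarithmic complex on $Y_K$ with coefficients in the Koszul complex $\bigoplus_{J\subset K}\mathrm{Gr}^{W^K}_{r+|K|-2|J|}(\mathcal L_X|_{Y_K})(-|J|)$. The computation (4), made on each monomial, shows that it induces an isomorphism

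$$\mathcal W_{\rho_K}\mathcal L/\mathcal W_{r-1}\mathcal L\cong\mathcal W_{-1}(C^K_r\mathcal L). \tag{7}$$

This identifies the Hodge filtrations, because in the frame $e^\Gamma$ it is an isomorphism of MHS on each coefficient. By Theorem 2, $C^K_r\mathcal L$ is the sum of a contractible complex and a single shifted VHS. Apply (i) to this VHS on $Y_K$. ∎

**Rational structure.** In a chart, consider the sections of $\Omega$ which are locally polynomials in those $\ell_i$ that are holomorphic at the point, with coefficients in the rational complex $\Omega L$. They form a rational model of $Rj_*\mathcal L$, compatible with all the subcomplexes and residue maps above. For $r\ge0$, Theorem 3 shows that the $\mathcal W_r\mathcal L$ are, up to shift, perverse subsheaves of $Rj_*\mathcal L_{\mathbb C}$. Rationality of a subobject or a morphism of perverse sheaves is a local property. So these subsheaves, and the decompositions for $r>0$, are defined over $\mathbb Q$.

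The passage to cohomology uses, as in [E1], the purity of intersection cohomology: $(IC(Y_K,\mathcal M),F)$ is a cohomological Hodge complex of weight $w$ for a unipotent polarisable VHS $\mathcal M$ of weight $w$. This holds, for instance, when $X$ is a complete algebraic variety. See [CKS2], [KK2] and [Sa], and [T, Theorem D] for the identification of $F$.

**Corollary.** *Suppose that $X$ is compact and that this purity holds. Then $(\Omega^*\mathcal L,\mathcal W[m],F)$, with $\mathcal W_r$ replaced by $0$ for $r<0$, is a cohomological mixed Hodge complex.*

Indeed, by Theorem 3 its $r$-th graded piece is a Hodge complex of weight $m+r$.

## 3. The complex of nearby cycles

Let $f:X\to D$ be a morphism to the unit disc with $Y=f^{-1}(0)$, of multiplicity $n_i>0$ along $Y_i$. Put $\eta=-df/(2\pi\sqrt{-1}\,f)$. By [D2], the unipotent nearby cycles are represented by

$$\Psi=\bigoplus_{p\ge0}(\Omega^*\mathcal L)|_Y\,u^p,\qquad\text{with differential }d+\eta\nu,$$

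where $\nu u^p=u^{p-1}$ and $\nu u^0=0$. Up to sign, $\nu$ is the logarithm of the monodromy. The filtrations of [E1, (28)] are $\mathcal W_r\Psi=\bigoplus\mathcal W_{r-2p-1}u^p$ and $F^k\Psi=\bigoplus F^{k-p}u^p$.

**Theorem 4 (comparison).** *For $i\ge0$ there are filtered quasi-isomorphisms*

$$\nu^i:\mathrm{Gr}^{\mathcal W}_i\Psi\to\mathrm{Gr}^{\mathcal W}_{-i}\Psi(-i),\qquad \mathrm{Gr}^{\mathcal W}_{-i}\Psi\simeq\bigoplus_{K\neq\emptyset,\ p\ge0}IC\big(Y_K,\mathcal L^K_{-i-2p-1}(-p)\big)[1-|K|].$$

*Hence $\mathcal W$ is the monodromy filtration of the perverse sheaf $\Psi[\dim X-1]$.*

*Proof.* The map $\nu^i$ is strictly surjective, with kernel $\bigoplus_{p<i}\mathrm{Gr}^{\mathcal W}_{i-1-2p}u^p$. Let $\mathcal P$ be the $(i-1)$-th symmetric power of the VHS of the Tate curve on $D^*$. Its canonical extension has the frame $u^0,\dots,u^{i-1}$ and the nilpotent operator $\nu$, and $u^p$ has monodromy weight $2p-i+1$. The monodromy filtration of a tensor product is the tensor product of the monodromy filtrations, and $\sum_{j\in S}n_j>0$ for $S\ne\emptyset$. So the kernel is exactly $\mathrm{Gr}^{\mathcal W}_0\Omega^*(\mathcal L\otimes f^*\mathcal P)$. It is filtered acyclic by Theorem 3(i).

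The form $\eta$ maps $\mathcal W_\rho$ to $\mathcal W_{\rho+2}$, so it respects (6). Under (7) it acts through the morphism $\sum_{j\in K}n_je_j\wedge$ of complexes of VHS. Thus $\mathrm{Gr}^{\mathcal W}_{-i}\Psi$ is filtered quasi-isomorphic to the sum over $K$ of $\mathcal W_{-1}$ applied to the total complex $\bigoplus_pC^K_{-i-2p-1}\mathcal L(-p)$. Only finitely many columns are nonzero, and by Theorem 2 each has cohomology only in degree $|K|-1$. Semisimplicity and Theorem 3(i) give the stated decomposition.

All the $\mathrm{Gr}^{\mathcal W}_r\Psi[\dim X-1]$ are therefore perverse, and they vanish for $|r|\gg0$. The filtration is exhaustive, and $\mathcal W_r\Psi$ is acyclic for $r\ll0$ by Lemma 5(i). So $\mathcal W$ is a finite filtration by perverse subsheaves. It is lowered by two by $\nu$, and $\nu^i$ identifies $\mathrm{Gr}_i$ with $\mathrm{Gr}_{-i}$. These properties characterise the monodromy filtration. ∎
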